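\documentclass{article}
\usepackage[left=2.0cm,right=2.0cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{Exact reciprocity and the limits of phase nonreciprocity\\ in nonlinear waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which damped chains of linear and Duffing oscillators transmit vibrations reciprocally from one end to the other. Earlier computations restored reciprocity in an asymmetric periodic chain at one operating point, within a single-harmonic approximation. Working with the exact equations, we prove that a chain is reciprocal on an open set of forcing amplitudes and frequencies if and only if its dynamic condensation onto the nonlinear masses is mirror-symmetric. It is then reciprocal for every force. The criterion yields periodic waveguides of any length that have no mirror symmetry, need no tuning of their masses, and are exactly reciprocal at all amplitudes, frequencies and waveforms. We also find the limits of \emph{phase nonreciprocity}, in which the two outputs have equal norms but different phases. If every mass is nonlinear, equality of the norms on an open set of harmonic forces already implies reciprocity. For an arbitrary chain, equality for weak multi-harmonic forces in one narrow band does so. A second polarization removes this obstruction and permits a nonreciprocal phase shift of exactly $\pi$ at all frequencies.
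\end{abstract}

\section{Introduction}
\label{intro}

A structure is reciprocal if exchanging the source and the receiver leaves the received signal unchanged. Linear structures with symmetric mass, damping and stiffness matrices have this property for every force. Nonlinear structures generally lose it, which is the basis of many passive nonreciprocal devices~\cite{nassar}. Mirror symmetry protects reciprocity in the nonlinear regime, and it is natural to ask what else can do so.

Several studies show that an asymmetric nonlinear system can respond reciprocally. Manson et al.\ described the loss of reciprocity through higher-order frequency response functions~\cite{manson}. Blanchard et al.\ used a Volterra expansion for weak nonlinearity to show that the outcome depends on the boundary conditions and on the symmetries of the governing operators~\cite{blanchard}. For the stationary nonlinear Schr\"odinger equation, Wu et al.\ found symmetric transmission through an asymmetric medium with one nonlinear point, or with a nonlinear region of resonant width~\cite{wu}. Bag and Roy recently obtained reciprocal two-photon transport past one asymmetrically coupled atom~\cite{bag}.

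The work closest to ours starts from \emph{phase nonreciprocity}, a state in which the two outputs differ only in phase~\cite{yousefzadeh}. Giraldo and Yousefzadeh cancelled this phase difference in two coupled Duffing oscillators by balancing two asymmetries against each other~\cite{giraldo}. Kogani and Yousefzadeh treated a diatomic waveguide of eight cells by single-harmonic balance~\cite{kogani}. They computed loci of phase nonreciprocity and located a point of restored reciprocity on one of them. They later computed two-oscillator states with equal phases and unequal norms~\cite{kogani2}. These states all occur at specially chosen frequencies. To our knowledge, it has not been determined which chains can sustain reciprocity, or phase nonreciprocity, over a whole range of operating conditions.

We study both questions for chains of any length, without truncating harmonics. Our main result, Theorem~\ref{thm:main}, is a necessary and sufficient condition for reciprocity on an open set of amplitudes and frequencies. The same condition gives reciprocity for all forces. It is met by a large family of asymmetric periodic waveguides with arbitrarily many nonlinear elements (Corollary~\ref{cor:periodic}). Theorems~\ref{thm:harmonic} and~\ref{thm:band} show that persistent equality of the output norms forces reciprocity. In particular, the loci of phase nonreciprocity in the waveguide of~\cite{kogani} cannot be widened into regions by any choice of its parameters.

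The condition in Theorem~\ref{thm:main} is a form of \emph{latent symmetry}, that is, a symmetry that appears after some coordinates are eliminated. This notion is due to Smith and Webb~\cite{smith} and has been used in linear acoustics~\cite{rontgen}. Its sufficiency in our setting is elementary. Most of the work goes into proving that no other mechanism exists.

Section~\ref{setup} sets out the model and the condensation, and Section~\ref{static} treats static loads. Section~\ref{phase} is devoted to phase nonreciprocity. Section~\ref{restoring} gives the criterion for reciprocity and the periodic examples, and Section~\ref{conclusion} summarizes the results and their scope. Two expansions are derived in the appendices.

\section{Problem Setup}
\label{setup}

\subsection{Governing equations}

We consider $n\ge2$ masses with linear nearest-neighbor coupling and cubic grounding springs:
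\begin{equation}
\label{govern}
M\ddot x+C\dot x+Kx+\Gamma x^3=F(t).
\end{equation}
The cube is taken componentwise. The matrices $M=\diag(m_j)$ and $C=\diag(c_j)$ are positive, and $\Gamma=\diag(\gamma_j)\ne0$ with $\gamma_j\ge0$. The matrix $K$ is symmetric, tridiagonal and positive definite, with $K_{j,j+1}=-k_j<0$. Its diagonal includes all grounding and boundary springs. We call mass $j$ \emph{nonlinear} if $\gamma_j>0$. We write $D(s)=Ms^2+Cs+K$, with diagonal entries $d_j(s)$. The matrix $D(s)$ and its principal blocks are invertible on the imaginary axis.

The \emph{diatomic waveguide} of~\cite{kogani} has even $n$, uniform $c_j$ and $\gamma_j$, and $k_j=K_c$. Its masses alternate between $1$ and $\mu$, and $K_{jj}$ alternates between $1+2K_c$ and $r+2K_c$.

In the \emph{forward} configuration, $F=f(t)e_1$ and the output is $y^F=x_n$. In the \emph{backward} configuration, $F=f(t)e_n$ and the output is $y^B=x_1$. The latter is the forward configuration of the reversed chain, whose quantities we mark with a tilde. We call the chain \emph{fully reciprocal} if $y^F=y^B$ for every continuous force $f$ applied from rest. The energy balance shows that these motions exist for all time.

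\subsection{Methodology}
\label{method}

We first reduce the chain to one equation for its output, as is customary for flat systems and in identifiability analysis~\cite{fliess,ljung}. Let $\partial=d/dt$ and $y=x_n$. In the forward configuration, the last row of Eq.~(\ref{govern}) gives $x_{n-1}$, the preceding row gives $x_{n-2}$, and so on. By induction, $x_{n-i}$ is a nonzero constant times $\partial^{2i}y$, plus a polynomial in lower derivatives of $y$. The state $(x,\dot x)$ and the vector $(y,\dots,\partial^{2n-1}y)$ are therefore related by an invertible polynomial map that fixes the origin. The first row, and its backward counterpart, become
\begin{equation}
\label{io}
\cF[y^F]=f,\qquad \cB[y^B]=f.
\end{equation}
Here $\cF[y]$ and $\cB[y]$ are odd polynomials in $y,\dots,\partial^{2n}y$. Both have the linear part $W(\partial)y$, where
\[
W(s)=\frac{\det D(s)}{k_1\cdots k_{n-1}},\qquad \deg W=2n.
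\]
Their nonlinear terms contain only derivatives of order less than $2n$.

The chain is fully reciprocal if and only if $\cF=\cB$. One direction follows from uniqueness of solutions. For the other, take any smooth $y$ that vanishes near $t=0$ and apply the force $f=\cF[y]$. Then $\cB[y]=\cF[y]$, and the derivatives of $y$ at $t=1$ are arbitrary. Note that $\cF=\cB$ also gives the two configurations the same steady-state outputs, with the same stability and bifurcations.

We next eliminate the linear masses. Let $j_1<\dots<j_q$ be the nonlinear masses, and put $j_0=0$ and $j_{q+1}=n+1$. For $0\le a\le q$, let $\Delta_a(s)$ be the determinant of the block of $D(s)$ on the segment $j_a<j<j_{a+1}$. Let $\Delta_a^L$ and $\Delta_a^R$ be the determinants with the left-most or right-most mass of that segment deleted. An empty determinant equals $1$, and we set $\Delta_a^L=\Delta_a^R=0$ when the segment itself is empty. With $w_a=\gamma_{j_a}^{-1/4}$ and the conventions $w_0=w_{q+1}=k_0=k_n=1$, define
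\begin{equation}
\label{data}
\kappa_a=\frac{w_aw_{a+1}}{\Delta_a}\prod_{j=j_a}^{j_{a+1}-1}k_j,
\qquad
Z_a=w_a^2\left(d_{j_a}-k_{j_a-1}^2\frac{\Delta_{a-1}^R}{\Delta_{a-1}}-k_{j_a}^2\frac{\Delta_a^L}{\Delta_a}\right).
\end{equation}
Cramer's rule on each segment shows that $u_a=x_{j_a}/w_a$ satisfies the \emph{condensed equations}
\begin{equation}
\label{condensed}
\begin{gathered}
u_a^3+Z_a(\partial)u_a-\kappa_a(\partial)u_{a+1}=\kappa_{a-1}(\partial)u_{a-1},\qquad 1\le a\le q,\\
u_0=f,\qquad u_{q+1}=0,\qquad y=\kappa_q(\partial)u_q .
\end{gathered}
\end{equation}
Division by polynomials in $\partial$ is unambiguous here. Every $x_j$ is a polynomial without constant term in $y$ and its derivatives. On such polynomials $\partial$ raises the highest order of differentiation by one, so every nonzero polynomial in $\partial$ is injective. Solving Eq.~(\ref{condensed}) for $u_q,\dots,u_0$ in turn thus shows that the functions $\kappa_a$ and $Z_a$ determine $\cF$.

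We will use three properties of these functions:
\begin{itemize}
\item $1/\kappa_a$ is a polynomial with no zeros on the imaginary axis, and $\kappa_a(0)>0$.
\item The tridiagonal matrix with diagonal $Z_a(0)$ and off-diagonal $-\kappa_a(0)$ is positive definite, being a rescaled Schur complement of $K$.
\item $Z_a(s)=w_a^2(m_{j_a}s^2+c_{j_a}s)+O(1)$ as $s\to\infty$, so $Z_a$ is not an even function.
\end{itemize}

The reversed chain has $\tilde\kappa_a=\kappa_{q-a}$ and $\tilde Z_a=Z_{q+1-a}$. We say that the \emph{condensed chain is mirror-symmetric} if, identically in $s$,
\begin{equation}
\label{symmetry}
\kappa_a=\kappa_{q-a}\quad(0\le a\le q),\qquad Z_a=Z_{q+1-a}\quad(1\le a\le q).
\end{equation}
If all $\gamma_j$ are equal, this is ordinary mirror symmetry of Eq.~(\ref{govern}).

\subsection{Response norms}
\label{norms}

The inverse $D(s)^{-1}$ is bounded on the imaginary axis. The contraction principle, in the algebra of absolutely convergent Fourier series, therefore gives a unique small periodic response to each periodic force of norm less than some $P_0$. The bound $P_0$ does not depend on the period, and the response is a convergent power series in the force. Writing $\avg{\cdot}$ for the average over a period, we use the output norms and reciprocity bias of~\cite{kogani}:
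\begin{equation}
N^F=\avg{(y^F)^2},\qquad N^B=\avg{(y^B)^2},\qquad R=\avg{(y^F-y^B)^2}.
\end{equation}

For a harmonic force $f=P\cos\theta$, with $\theta=\omega t$, the series reads
\begin{equation}
\label{series}
y=\sum_{k\ \mathrm{odd}}P^k\,y_k(\theta;\omega).
\end{equation}
Each $y_k$ is a trigonometric polynomial of degree at most $k$. Its coefficients are rational in $\omega$ and have no real poles. Since $D^{-1}$ is also bounded in a narrow sector around the imaginary axis, the response is analytic in $(P,\omega)$ on the strip $0<P<P_0$, $\omega>0$.

We denote by $\Omega$ any connected open set that contains this strip and to which both periodic responses continue analytically. Local continuation is possible as long as no Floquet multiplier equals $1$. If $R$ or $N^F-N^B$ vanishes on a subset of $\Omega$ of positive area, then it vanishes on all of $\Omega$. The resulting identity holds at each order in $P$, and each order can be expanded about $\omega=0$. This is why the proofs below may use slow forcing, even when the hypothesis concerns only a neighborhood of one resonance.

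\section{Static Response Curves}
\label{static}

In this section, $\kappa_a$ and $Z_a$ are evaluated at $s=0$. A constant force $f$ produces a unique equilibrium $u_a=U_a$, with output $h$. It is analytic in $f\in\mathbb R$, because the tangent stiffness matrix $H$, with entries
\begin{equation}
\label{hessian}
H_{aa}=Z_a+3U_a^2,\qquad H_{a,a+1}=H_{a+1,a}=-\kappa_a,
\end{equation}
is uniformly positive definite. By Eq.~(\ref{condensed}), $U_a$ is an odd polynomial in $h$ of degree $3^{q-a}$ with positive leading coefficient, and $f=U_0(h)$. Hence $U_a$ grows like $f^{\varepsilon_a}$ as $f\to+\infty$, where $\varepsilon_a=3^{-a}$.

The next lemma uses a comparison of degrees, of the kind familiar from the decomposition of polynomial maps~\cite{friedland}.

\begin{lemma}
\label{lem:static}
If the forward and backward static outputs agree for all small $f$, then Eq.~(\ref{symmetry}) holds at $s=0$.
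\end{lemma}

\begin{proof}
The hypothesis gives $\tilde U_0=U_0$ as polynomials in $h$. Put $\lambda_0=1$, and suppose that $\tilde U_{a-1}=\lambda_{a-1}U_{a-1}$ for some $a\le q$. Define $\lambda_a>0$ by
\begin{equation}
\label{lambda}
\lambda_{a-1}\tilde\kappa_{a-1}=\lambda_a^3\kappa_{a-1}.
\end{equation}
Then
\[
\tilde U_a^3+\tilde Z_a\tilde U_a-\tilde\kappa_a\tilde U_{a+1}
=\lambda_a^3\left(U_a^3+Z_aU_a-\kappa_aU_{a+1}\right).
\]
Thus $\tilde U_a^3-\lambda_a^3U_a^3$ has degree at most $3^{q-a}$. Its factor $\tilde U_a^2+\lambda_aU_a\tilde U_a+\lambda_a^2U_a^2$ has degree $2\cdot3^{q-a}$, so $\tilde U_a=\lambda_aU_a$. Comparing degrees in the remaining terms gives
\begin{equation}
\label{lambda2}
\tilde Z_a=\lambda_a^2Z_a,\qquad \tilde\kappa_a\tilde U_{a+1}=\lambda_a^3\kappa_aU_{a+1}.
\end{equation}
By induction these relations hold for all $1\le a\le q$. For $1\le a<q$, Eqs.~(\ref{lambda}) and~(\ref{lambda2}) give $\lambda_{a+1}^3/\lambda_a=\tilde\kappa_a/\kappa_a=\lambda_a^3/\lambda_{a+1}$. Therefore $\lambda_1=\dots=\lambda_q$. The common value is $1$, because $\prod\tilde Z_a=\prod Z_a>0$. We obtain $\tilde Z_a=Z_a$ for all $a$, and $\tilde\kappa_a=\kappa_a$ for $a<q$. The equality $\tilde\kappa_q=\kappa_q$ is the same as $\tilde\kappa_0=\kappa_0$.
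\end{proof}

\section{Phase Nonreciprocity}
\label{phase}

Phase nonreciprocity requires $N^F=N^B$ with $R>0$. We now ask whether this can persist when the force is varied.

\subsection{Harmonic excitation}

\begin{theorem}
\label{thm:harmonic}
Suppose that every mass is nonlinear. If $N^F=N^B$ on a subset of $\Omega$ of positive area, then Eq.~(\ref{symmetry}) holds and the chain is fully reciprocal.
\end{theorem}

\begin{proof}
By Section~\ref{norms}, $N^F$ and $N^B$ have the same expansion in powers of $P$ and $\omega$. The term of order $\omega^0$ is $\avg{h(P\cos\theta)^2}$. Since $\avg{\cos^{2k}\theta}>0$, this term determines the Taylor series of the even function $h(f)^2$. As $h'(0)>0$, it determines $h$, and Lemma~\ref{lem:static} applies.

Here $q=n$, so the condensed equations describe an ordinary chain with $\Gamma=I$. By the lemma, the forward and reversed versions of this chain have the same stiffness matrix, and $\kappa_0=\kappa_n$. We absorb this last factor into $f$ and $y$, and again write $M$, $C$, $K$ for the matrices of the rescaled chain. It remains to prove that $\tilde M=M$ and $\tilde C=C$.

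For $0\le l<n$, let $G_l$, $M_l$ and $C_l$ be the inverse of the block of $H$ on masses $l+1,\dots,n$ and the corresponding blocks of $M$ and $C$. Define the following functions of the static load $f$:
\begin{equation}
\label{theta}
\Theta_l=2\tr(G_lM_l)-\tr\left[(G_lC_l)^2\right],\qquad \Theta_n=0,\qquad
\tau_l=6h\,U_l\frac{dU_l}{dh}\,(G_0)_{ll}.
\end{equation}
Appendix~A shows that the coefficient of $\omega^2$ in the output norm is $\avg{P^2\sin^2\theta\;S(P\cos\theta)}$, where
\begin{equation}
\label{S}
S(f)=h'(f)^2\left[\Theta_0-\sum_{l=1}^n\tau_l\,(\Theta_0-\Theta_l)\right].
\end{equation}
The function $S$ is even and analytic on $\mathbb R$, and $\avg{\sin^2\theta\cos^{2k}\theta}>0$. Hence $\tilde S=S$ for all real $f$. The functions $h$, $U_l$, $G_l$ and $\tau_l$ are already common to the two chains.

Now let $f\to+\infty$. Write $H=K+V$ with $V=\diag(3U_j^2)$. We have
\[
H^{-1}=V^{-1}-V^{-1}\left(K-KH^{-1}K\right)V^{-1},
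\]
and $H^{-1}$ is bounded. The same holds for each block, so
\begin{equation}
\label{Gest}
(G_l)_{ik}=\frac{\delta_{ik}}{3U_i^2}+O\!\left(U_i^{-2}U_k^{-2}\right),\qquad i,k>l.
\end{equation}
Since $U_l$ has degree $3^{n-l}$ in $h$, it follows that $\tau_l\to2\cdot3^{n-l}$.

Suppose that $(\tilde M,\tilde C)\ne(M,C)$, and let $j$ be the largest index with $(\tilde m_j,\tilde c_j)\ne(m_j,c_j)$. For $l\ge j$ we have $\tilde\Theta_l=\Theta_l$. For $l<j$ we have
\[
\tilde\Theta_l-\Theta_l=2\sum_{l<i\le j}(\tilde m_i-m_i)(G_l)_{ii}
-\sum_{i,k>l}(\tilde c_i\tilde c_k-c_ic_k)(G_l)_{ik}^2 .
\]
Terms with an index below $j$ are $O(U_j^{-6})$, because $U_{j-1}$ grows like $U_j^3$. Terms with one index equal to $j$ and the other above $j$ are $o(U_j^{-4})$ by Eq.~(\ref{Gest}). Terms with both indices above $j$ vanish. Consequently $(\tilde\Theta_l-\Theta_l)/\chi\to1$ for every $l<j$, where
\[
\chi=\frac{2(\tilde m_j-m_j)}{3U_j^2}\quad\text{if }\tilde m_j\ne m_j,
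\qquad
\chi=-\frac{\tilde c_j^{\,2}-c_j^2}{9U_j^4}\quad\text{otherwise}.
\]
In both cases $\chi\ne0$. Substitution in Eq.~(\ref{S}) gives
\[
\frac{\tilde S-S}{h'^2\,\chi}\longrightarrow 1-\sum_{l=j}^n2\cdot3^{n-l}=2-3^{\,n-j+1}\ne0,
\]
which contradicts $\tilde S=S$. Thus Eq.~(\ref{symmetry}) holds, and $\cF=\cB$ by Section~\ref{method}.
\end{proof}

\begin{corollary}
\label{cor:diatomic}
For the diatomic waveguide with any number of cells and $(\mu,r)\ne(1,1)$, the analytic function $N^F-N^B$ is not identically zero on $\Omega$. Phase nonreciprocity and restored reciprocity are both confined to its zero set, which has zero area.
\end{corollary}

Indeed, $Z_1\ne Z_n$ in this waveguide. The corollary is consistent with the reciprocal point found in~\cite{kogani}. The single-harmonic equations are mirror-symmetric whenever $r-1=(\mu-1)\omega^2$, a relation noted for two oscillators in~\cite{giraldo}. The values $\mu=2$, $r\approx2.55$, $\omega\approx1.24$ reported in~\cite{kogani} agree with it. For $\mu\ne1$ the relation selects at most one frequency, and it cannot hold at both $\omega$ and $3\omega$.

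\subsection{Multi-harmonic excitation}

If the force may contain several nearby frequencies, no assumption on the placement of the nonlinear masses is needed.

\begin{theorem}
\label{thm:band}
Let $J\subset(0,\infty)$ be a nonempty open interval. Suppose that $N^F=N^B$ for all sufficiently small periodic forces that are finite sums of harmonics with frequencies in $J$. Then the chain is fully reciprocal.
\end{theorem}

\begin{proof}
Suppose that $\cF\ne\cB$. Let $E$ be the nonzero homogeneous part of $\cF-\cB$ of lowest degree $k$, so that $k\ge3$ is odd. We use its symbol in the sense of Gel'fand and Dikii~\cite{gelfand}. That is, $\hat E(s_1,\dots,s_k)$ is the coefficient of $\alpha_1\cdots\alpha_k$ in $E[\sum_j\alpha_je^{s_jt}]$ at $t=0$. Distinct monomials of $E$ give distinct monomial symmetric polynomials, so $\hat E\ne0$. By Section~\ref{method}, the degree of $\hat E$ in $s_1$ is less than $2n$.

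Let $y_{\rm lin}=W(\partial)^{-1}f$ be the linear response. Subtracting the two equations~(\ref{io}) shows that the lowest-order term of $y^F-y^B$ is $-W(\partial)^{-1}E[y_{\rm lin}]$. The term of degree $k+1$ in $N^F-N^B=0$ is therefore
\begin{equation}
\label{orth}
-2\avg{y_{\rm lin}\;W(\partial)^{-1}E[y_{\rm lin}]}=0 .
\end{equation}
Choose rational numbers $\nu_0,\dots,\nu_k$ with sum zero, half of them in $J$ and half in $-J$. Put $s_j=\mathrm i\nu_j$, and choose $f$ so that $y_{\rm lin}=\sum_j(\alpha_je^{s_jt}+\bar\alpha_je^{-s_jt})$. Equation~(\ref{orth}) is a polynomial identity in the $\alpha_j$ and $\bar\alpha_j$. Its coefficient of $\alpha_0\cdots\alpha_k$ gives
\begin{equation}
\label{symbol}
\sum_{j=0}^k\frac{\hat E(s_0,\dots,s_{j-1},s_{j+1},\dots,s_k)}{W(-s_j)}=0 .
\end{equation}
The admissible frequencies are dense in an open subset of the hyperplane $\sum\nu_j=0$. Hence Eq.~(\ref{symbol}) is an identity of rational functions of $s_1,\dots,s_k$, with $s_0=-(s_1+\dots+s_k)$.

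Clearing denominators shows that $W(s_1+\dots+s_k)$ divides $\hat E(s_1,\dots,s_k)\prod_{j\ge1}W(-s_j)$. It has no factor in common with any $W(-s_j)$, $j\ge1$, so it divides $\hat E$. This is impossible, because its degree in $s_1$ is $2n$.
\end{proof}

\subsection{Influence of a second polarization}

The preceding results rely on there being one coordinate per mass. Suppose instead that each mass moves in a transverse plane, and that its two Cartesian components independently obey Eq.~(\ref{govern}) for the same fully reciprocal chain. Fix $0<\beta<\pi/4$. At the left end, force and displacement are both taken along $(\cos\beta,\sin\beta)$. At the right end, both are taken along $(-\sin\beta,\cos\beta)$. Transmission then results from unequal nonlinear responses along two paths, as in the nonlinear loop mirror~\cite{doran}. A different passive device that imitates Faraday rotation is described in~\cite{mahmoud}.

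\begin{proposition}
\label{prop:gyrator}
This waveguide satisfies $y^B=-y^F$ for every force applied from rest, and for the periodic responses on $\Omega$. At every $\omega>0$, the periodic output is nonzero for all sufficiently small $P>0$.
\end{proposition}

\begin{proof}
Let $T[f]$ be the output of the scalar chain, which is odd in $f$ and the same in both directions. Then
\[
y^F=\cos\beta\;T[f\sin\beta]-\sin\beta\;T[f\cos\beta],\qquad
y^B=\cos\beta\;T[-f\sin\beta]+\sin\beta\;T[f\cos\beta]=-y^F .
\]
By Eq.~(\ref{series}), $y^F=\sum_k(\cos\beta\sin^k\beta-\sin\beta\cos^k\beta)P^ky_k$. The bracket is nonzero for $k\ge3$. If this series vanished identically at some $\omega$, we would have $T[P\cos\theta]=Py_1$, and so $\cF[Py_1]=P\cos\theta$. By Eq.~(\ref{condensed}), the coefficient of $P^{3^q}$ in $\cF[Py_1]$ is obtained from $y_1\ne0$ by alternately applying $1/\kappa_a(\partial)$ and cubing. Neither operation annihilates a nonzero periodic function, which is a contradiction. A nonzero power series has no zeros for small $P>0$.
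\end{proof}

Thus $N^F=N^B$ throughout $\Omega$, and every transmitted harmonic has a nonreciprocal phase shift of $\pi$. Outside a set of zero area, the normalized bias $R/(N^F+N^B)$ equals its largest possible value, $2$. The output is only $O(P^3)$ for weak forcing. This cannot be avoided, since $y^B=-y^F$ and linear reciprocity together force the linear transmission to vanish.

\section{Restoring reciprocity at every amplitude and frequency}
\label{restoring}

\subsection{A necessary and sufficient condition}

\begin{theorem}
\label{thm:main}
For any chain of the form~(\ref{govern}), the following are equivalent.
\begin{enumerate}
\item[(a)] The chain is fully reciprocal.
\item[(b)] Under harmonic forcing, $R=0$ on a subset of $\Omega$ of positive area.
\item[(c)] For some band $J$, the output norms are equal for all forces as in Theorem~\ref{thm:band}.
\item[(d)] The condensed chain is mirror-symmetric, that is, Eq.~(\ref{symmetry}) holds.
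\end{enumerate}
\end{theorem}

\begin{proof}
The functions $\kappa_a$ and $Z_a$ determine $\cF$, so (d) implies (a). Uniqueness of the small periodic response shows that (a) implies (b) and (c). Theorem~\ref{thm:band} shows that (c) implies (a). It remains to prove that (b) implies (d).

Under (b), the two series~(\ref{series}) coincide. Setting $\omega=0$ and using Lemma~\ref{lem:static} gives Eq.~(\ref{symmetry}) at $s=0$. We now retain only the highest harmonic in each $y_k$, and expand the result for slow and large forcing. Appendix~B shows that this produces solutions $u_a$ and $\tilde u_a$ of the two sets of condensed equations, with the same output $y=\tilde y$. They are formal series in descending powers $f^\alpha$, whose coefficients are power series in $s$. On them, $\partial$ acts by $\partial f^\alpha=\alpha sf^\alpha$. With $z=f^{\varepsilon_a}$ and $\sigma=\varepsilon_as$, their first terms are
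\begin{align}
u_a&=A_az-\frac{Z_a(\sigma)}{3A_a}\,z^{-1}
+\frac{\kappa_a(\sigma/3)A_{a+1}}{3A_a^2}\,z^{-5/3}+\cdots,\qquad a<q,\label{exp1}\\
u_q&=A_qz-\frac{Z_q(\sigma)}{3A_q}\,z^{-1}
+\frac{Z_q(\sigma)\left[Z_q(-\sigma)-Z_q(\sigma)\right]}{9A_q^3}\,z^{-3}+\cdots,\label{exp2}
\end{align}
where $A_a$ is a power series in $s$ with $A_a(0)>0$.

We argue by descending induction on $a$, with the hypothesis
\begin{equation}
\label{hyp}
\tilde\kappa_a(\partial)\tilde u_a=\kappa_a(\partial)u_a,\qquad \tilde u_{a+1}=u_{a+1}.
\end{equation}
For $a=q$ this is $\tilde y=y$. Let $\rho=\kappa_a/\tilde\kappa_a$, a rational function with $\rho(0)=1$. Then $\tilde u_a=\rho(\partial)u_a$. The coefficients of $z$ and $z^{-1}$ give
\begin{equation}
\label{rhoZ}
\tilde A_a=\rho(\sigma)A_a,\qquad \tilde Z_a(\sigma)=\rho(\sigma)\rho(-\sigma)Z_a(\sigma).
\end{equation}

If $a=q$, the coefficient of $z^{-3}$ is nonzero, because $Z_q$ is not even. Comparing this coefficient and using Eq.~(\ref{rhoZ}) gives
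\[
\rho(-\sigma)^2=\rho(\sigma)\,\rho(-3\sigma).
\]
Suppose that $\rho$ has a zero or pole, and let $\sigma_0\ne0$ be one of smallest modulus. At $\sigma=-\sigma_0/3$, only the factor $\rho(-3\sigma)$ is zero or infinite, which is impossible.

If $a<q$, then $\tilde A_{a+1}=A_{a+1}$, and the coefficient of $z^{-5/3}$ gives
\[
\rho(\sigma)^2\,\rho(\sigma/3)\,\rho(-5\sigma/3)=1.
\]
Suppose again that $\rho$ has a zero or pole, and let $\sigma_0$ be one of largest modulus. At $\sigma=3\sigma_0$, only the factor $\rho(\sigma/3)$ is zero or infinite, which is also impossible.

In both cases $\rho$ is constant, so $\rho=1$. Hence $\tilde\kappa_a=\kappa_a$, $\tilde Z_a=Z_a$ and $\tilde u_a=u_a$. Row $a$ of Eq.~(\ref{condensed}) now gives Eq.~(\ref{hyp}) for $a-1$. The steps $a=q,\dots,1$ establish all of Eq.~(\ref{symmetry}).
\end{proof}

\subsection{Asymmetric periodic waveguides}

Consider a lattice whose unit cell consists of a segment of $\ell\ge2$ linear masses followed by one nonlinear mass. The masses, dampers, grounding springs and internal couplings of the segment are arbitrary. The nonlinear mass is attached to its two neighbors by springs of the same stiffness $k$. We form a finite waveguide by clamping two of the nonlinear masses, with $q\ge1$ free nonlinear masses between them. It contains $q+1$ copies of the segment, all with the same orientation.

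\begin{corollary}
\label{cor:periodic}
Every such waveguide is fully reciprocal.
\end{corollary}

\begin{proof}
Let $\Pi$ be the product of the internal couplings of the segment. Let $d_N$ and $w$ be the values of $d_{j_a}$ and $w_a$ for a nonlinear mass. All segments have the same determinants $\Delta$, $\Delta^L$ and $\Delta^R$, so Eq.~(\ref{data}) gives
\[
\kappa_0=\kappa_q=\frac{wk\Pi}{\Delta},\qquad
\kappa_a=\frac{w^2k^2\Pi}{\Delta}\quad(0<a<q),\qquad
Z_a=w^2\left(d_N-k^2\,\frac{\Delta^L+\Delta^R}{\Delta}\right).
\]
These satisfy Eq.~(\ref{symmetry}).
\end{proof}

For example, take as the segment the linear part of the diatomic cell of~\cite{kogani}, and place a Duffing oscillator between successive copies, with all couplings equal to $K_c$. The resulting triatomic waveguide is reciprocal for all $\mu$ and $r$ and for every force, including forces that drive it far outside the weakly nonlinear regime.

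For $(\mu,r)\ne(1,1)$, neither this waveguide nor the infinite lattice has a mirror symmetry, since a reflection would have to reverse the segment. The asymmetry is also visible at the two ends. The equations of the end segments give
\[
\Delta(\partial)x_1^F=d_2(\partial)f+K_c^2x_3^F,\qquad
\Delta(\partial)x_n^B=d_1(\partial)f+K_c^2x_{n-2}^B .
\]
Equal outputs and Eq.~(\ref{symmetry}) imply $x_3^F=x_{n-2}^B$. The driving-point responses therefore satisfy
\begin{equation}
\Delta(\partial)\left(x_1^F-x_n^B\right)=(\mu-1)\ddot f+(r-1)f .
\end{equation}
They differ, so no change of internal coordinates can make the two ends interchangeable. Only the transmitted signals are identical.

\section{Conclusion}
\label{conclusion}

We have classified the damped chains with hardening cubic grounding springs that are reciprocal over a range of operating conditions. They are exactly those whose condensation onto the nonlinear masses is mirror-symmetric, and they are then reciprocal for every force. The class contains asymmetric periodic waveguides of any length. This strengthens the restored reciprocity of~\cite{kogani,giraldo} from tuned operating points to an exact identity, and shows which changes to the waveguide make that possible.

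We have also shown that phase nonreciprocity occupies zero area in the amplitude--frequency plane when every mass is nonlinear. With two polarizations it can occupy the whole plane, apart from a set of zero area, at the maximal phase shift $\pi$.

The statements about harmonic forcing concern the responses on $\Omega$, and they do not exclude reciprocity at individual points or along curves. One case remains unsettled. For chains that contain linear masses, we have not determined whether equal norms under single harmonics alone imply reciprocity; Theorem~\ref{thm:main} uses either equal waveforms or multi-harmonic forces.

\section*{Appendix A: Low-Frequency Expansion of the Output Norm}

We derive Eq.~(\ref{S}) for the chain
\[
\omega^2Mu_{\theta\theta}+\omega Cu_\theta+Ku+u^3=fe_1,\qquad f=P\cos\theta,\qquad y=u_n .
\]
Since $K$ is invertible, this equation has a unique solution that is a formal power series in $P$ and $\omega$ and vanishes at $P=0$. Its output is the expansion of Eq.~(\ref{series}) about $\omega=0$, so no convergence in $\omega$ is needed.

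Let a prime denote $d/df$, and put $g=f_\theta=-P\sin\theta$ and $G=H^{-1}$. Define
\[
v=Ge_1=U',\qquad b=Ge_n,\qquad \xi=GCv,\qquad \eta=G(Mv-C\xi).
\]
Write $u=U(f)+\omega u^{(1)}+\omega^2u^{(2)}+\cdots$, and let $\circ$ denote the componentwise product. The terms of orders $\omega$ and $\omega^2$ give
\[
u^{(1)}=-g\,\xi,\qquad
Hu^{(2)}=-\left[g\,(Mv-C\xi)\right]_\theta-3g^2\,U\circ\xi\circ\xi .
\]
The coefficient of $\omega^2$ in $\avg{y^2}$ is $\avg{g^2\xi_n^2+2h\,b\cdot Hu^{(2)}}$. We integrate the $\theta$-derivative by parts and use $(hb)'=v_nb-6h\,G(U\circ v\circ b)$. The coefficient becomes $\avg{g^2S(f)}$, with
\begin{equation}
\label{Sraw}
S=\left(\xi_n^2+2v_n\eta_n\right)-6h\sum_{l=1}^nU_lb_l\left(\xi_l^2+2v_l\eta_l\right).
\end{equation}

To evaluate the brackets, linearize the chain about $U$:
\[
\left(H+\mathrm i\omega C-\omega^2M\right)^{-1}e_1=v-\mathrm i\omega\xi+\omega^2\eta+O(\omega^3).
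\]
Thus $\xi_l^2+2v_l\eta_l$ is the coefficient of $\omega^2$ in the squared modulus of component $l$. By Cramer's rule, that component equals
\[
v_l\,\frac{\det\left(I+\mathrm i\omega G_lC_l-\omega^2G_lM_l\right)}{\det\left(I+\mathrm i\omega GC-\omega^2GM\right)} .
\]
The identity $\log\det=\tr\log$ gives $\left|\det(I+\mathrm i\omega G_lC_l-\omega^2G_lM_l)\right|^2=1-\omega^2\Theta_l+O(\omega^4)$. Therefore
\[
\xi_l^2+2v_l\eta_l=v_l^2\,(\Theta_0-\Theta_l).
\]
Cramer's rule for the tridiagonal matrix $H$ also gives $v_l>0$ and $v_lb_l=v_nG_{ll}$. Since $v_n=h'$ and $v_l/v_n=dU_l/dh$, we have $6hU_lb_lv_l^2=h'^2\tau_l$. Equation~(\ref{Sraw}) is then Eq.~(\ref{S}).

\section*{Appendix B: Expansion of the Highest Harmonics}

We construct the series used in Theorem~\ref{thm:main}. In the term of order $P^k$ of the response, the harmonic $e^{\mathrm ik\theta}$ arises only from products of highest harmonics of lower orders. These terms alone therefore solve Eq.~(\ref{condensed}) for the force $f=(P/2)e^{\mathrm i\theta}$. They form a power series in $f$, on which
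\[
\partial=s\,f\frac{d}{df},\qquad s=\mathrm i\omega .
\]
Its coefficients are rational in $s$ and regular at $s=0$. We expand them and write $u_a=\sum_{k\ge0}s^ku_{a,k}(f)$. Rational functions of $\partial$ act through their Taylor series at $0$.

At order $s^0$ we have $u_{a,0}=U_a$. At order $s^k$, $k\ge1$, we have
\begin{equation}
\label{rec}
\sum_{b=1}^qH_{ab}\,u_{b,k}=r_{a,k}.
\end{equation}
Here $r_{a,k}$ is a linear combination of the terms $(f\,d/df)^iu_{b,k-i}$ with $i\ge1$ and $|a-b|\le1$, and of the products $u_{a,k_1}u_{a,k_2}u_{a,k_3}$ with all $k_i<k$. Since $f$ and the $U_a$ are polynomials in the static output $h$, induction shows that every $u_{a,k}$ is a rational function of $h$.

Under hypothesis (b), the two chains have the same function $h(f)$. At each order in $s$, their outputs are rational functions of $h$ with the same Taylor series at $0$, so they are equal. We may therefore expand all these functions as $f\to+\infty$, in descending powers of $f^{\varepsilon_q}$. This preserves both Eq.~(\ref{condensed}) and the equality $\tilde y=y$.

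We claim that $u_{a,k}=O(f^{\varepsilon_a})$ for every $k$. If this holds at orders below $k$, then $r_{a,k}=O(U_a^3)$. The matrix with entries $U_a^{-3}H_{ab}U_b$ tends to a lower bidiagonal matrix with diagonal entries $3$, so its inverse is bounded for large $f$. Equation~(\ref{rec}) then gives $u_{a,k}=O(U_a)$, as claimed.

We can thus collect $u_a$ as a series in powers $f^\alpha$ with $\alpha\le\varepsilon_a$, whose coefficients are power series in $s$. The leading coefficient $A_a$ has $A_a(0)>0$. Below, $O(\cdot)$ bounds the exponents in such a series.

Suppose that $u_{a-1}=A_{a-1}f^{\varepsilon_{a-1}}+O(f^{-\varepsilon_{a-1}})$, which is true for $u_0=f$. With $z=f^{\varepsilon_a}$, row $a$ of Eq.~(\ref{condensed}) becomes
\begin{equation}
\label{row}
u_a^3+Z_a(\partial)u_a-\kappa_a(\partial)u_{a+1}=A_a^3z^3+O(z^{-3}).
\end{equation}
Hence $u_a^3=A_a^3z^3+O(z)$ and $u_a=A_az+O(z^{-1})$. By induction this holds for every $a$.

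For $a<q$, we insert this expansion and $u_{a+1}=A_{a+1}z^{1/3}+O(z^{-1/3})$ in the linear terms of Eq.~(\ref{row}). With $\sigma=\varepsilon_as$, we find
\[
u_a^3=A_a^3z^3-Z_a(\sigma)A_az+\kappa_a(\sigma/3)A_{a+1}z^{1/3}+O(z^{-1/3}).
\]
Taking the cube root gives Eq.~(\ref{exp1}).

For $a=q$, Eq.~(\ref{row}) gives $u_q=A_qz+B_1z^{-1}+B_3z^{-3}+O(z^{-5})$. Its terms in $z$ and $z^{-1}$ read
\[
3A_q^2B_1+Z_q(\sigma)A_q=0,\qquad
3A_q^2B_3+3A_qB_1^2+Z_q(-\sigma)B_1=0 .
\]
Solving for $B_1$ and $B_3$ gives Eq.~(\ref{exp2}).

\end{document}
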